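\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cfl}{\textsc{Cfl}}
\newcommand{\lbfl}{\textsc{Lbfl}}
\newcommand{\SA}{\operatorname{SA}}
\newcommand{\Cheap}{\mathit{Cheap}}
\newcommand{\Costly}{\mathit{Costly}}

\title{Sherali-Adams gaps from a single distribution for\\
capacity-constrained Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The natural linear relaxation of capacitated facility location (\cfl) has an unbounded integrality gap. Kolliopoulos and Moysoglou proved that the Sherali-Adams hierarchy is slow to repair it: on an instance with $2n$ facilities and $n^4+1$ clients, a gap of $\Omega(n)$ remains after $\Omega(n)$ levels. Their proof builds a distribution for each lifted constraint and then corrects these distributions until they are consistent.

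We give a short proof that uses one distribution, supported on $n+1$ explicit $0$-$1$ points. On the same instance it yields a gap of at least $n(n-k)$ at every level $k\le n-1$. The number of levels is optimal, since the gap at level $n$ is $1$. The argument also applies to lower-bounded facility location (\lbfl), and to the \cfl\ relaxation strengthened with the effective capacity inequalities.
\end{abstract}

\section{Introduction}

In metric facility location one chooses which facilities to open and connects every client to an open facility, paying for the openings and for the distances. In \emph{capacitated facility location} (\cfl) there is an upper bound on the number of clients that an open facility serves. In \emph{lower-bounded facility location} (\lbfl) there is a lower bound instead. Both problems admit constant-factor approximations \cite{BGG12,Svitkina08}, in the case of \lbfl\ for uniform bounds, but their natural linear relaxations have unbounded integrality gaps.

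The Sherali-Adams (SA) hierarchy \cite{SA90} is a systematic way to tighten such relaxations; Laurent \cite{Laurent03} compares it with the other lift-and-project methods. Motivated by questions of Li and Svensson \cite{LS13} and of An, Bhaskara and Svensson \cite{ABS13}, Kolliopoulos and Moysoglou \cite{KM13} showed that the gap for \cfl\ is still $\Omega(n)$ after $\Omega(n)$ levels, on an instance with $2n$ facilities and $n^4+1$ clients. This is their main theorem (Theorem~3.1 of \cite{KM13}; see also the journal version \cite{KM16}). They also sketched the analogue for \lbfl. In addition, they showed that the effective capacity inequalities of Aardal, Pochet and Wolsey \cite{APW95} leave the gap unbounded, which refuted a conjecture of Levi, Shmoys and Swamy \cite{LSS12}. An, Singh and Svensson \cite{ASS17} later obtained a constant gap for \cfl\ with a different relaxation, based on multi-commodity flows.

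The proof in \cite{KM13} follows the local-to-global method of \cite{FK07}, and we know of no proof by another route. Each lifted constraint receives its own distribution over feasible integer solutions, and the distributions must agree on the products that they share. The constraints $\sum_i x_{ij}=1$ involve every facility, and for them the initial distributions disagree. Agreement is restored by an iterative ``transfusion of probability'', whose analysis requires a sequence of asymptotic estimates.

\medskip
\noindent{\bf Our results.}
We reprove the main theorem of \cite{KM13} for the same instance and the same hierarchy, in which both opening and assignment variables are lifted. Theorem~\ref{thm:cfl} gives a gap of at least $n(n-k)$ at level $k\le n-1$. Thus the gap is at least $n$ at level $n-1$, and at least $n^2/2$ up to level $n/2$. The whole proof consists of Lemma~\ref{lem:main} and the three paragraphs that apply it.

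We use one distribution for all the lifted constraints, so there is no consistency to check. Most of its mass lies on an \emph{infeasible} assignment, which overloads one facility by one client. The rest lies on $n$ feasible repairs of that assignment, which change pairwise disjoint sets of variables. A product of fewer than $n$ variables cannot distinguish all the repairs from the infeasible assignment, and the spare capacity in a repair that it misses pays for the overload. The constraints $\sum_i x_{ij}=1$ hold at every point of the support and need no argument.

Giving mass to an infeasible $0$-$1$ point is a known device for covering problems. Laurent \cite{Laurent03} showed that the polytope $\{y\in[0,1]^n \mid \sum_b y_b\ge 1/2\}$, studied earlier by Cook and Dash \cite{CD01}, has SA rank $n$. Her certificate amounts to the uniform distribution on the origin and the $n$ unit vectors. Distributions with a heavy infeasible point also give the Lasserre gaps for Min-Knapsack of Mastrolilli \cite{Mastrolilli13} and of Kurpisz, Lepp\"anen and Mastrolilli \cite{KLM15}. Lemma~\ref{lem:main} is Laurent's example with single coordinates replaced by disjoint sets of coordinates. The idea of relying on a facility that the multiplier does not mention appears in \cite{KM13}, where that facility ``takes the blame''. What we add is the choice of disjoint repairs, which lets the covering argument handle the assignment variables as well.

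The rest of the paper is not needed for the main theorem. Section~\ref{sec:ec} shows that the gap persists when SA is applied on top of the effective capacity inequalities. The Appendix shows that the number of levels is optimal, recovers the particular fractional solution of \cite{KM13}, and treats \lbfl. We do not revisit the results of \cite{KM13} on submodular inequalities and on proper relaxations.

\section{Preliminaries}

Let $F$ be the set of facilities and $C$ the set of clients, each client having unit demand. Facility $i$ has opening cost $f_i$, and $c_{ij}$ is its distance from client $j$. For \cfl\ with uniform capacity $U$, the natural relaxation \emph{(LP-classic)} minimizes $\sum_i f_iy_i+\sum_{i,j}c_{ij}x_{ij}$ subject to
\[
0\le y_i\le 1,\qquad 0\le x_{ij}\le 1,\qquad x_{ij}\le y_i,\qquad
\sum_{i\in F}x_{ij}=1,\qquad \sum_{j\in C}x_{ij}\le Uy_i
\]
for all $i\in F$ and $j\in C$. For \lbfl\ with uniform lower bound $B$, the last constraint is replaced by $\sum_j x_{ij}\ge By_i$. The feasible integer solutions are the $0$-$1$ points of the relaxation. The \emph{integrality gap} of a relaxation is the integer optimum divided by the optimum of the relaxation.

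Let $P\subseteq[0,1]^d$ be given by affine constraints $g\ge0$. We count the bounds on the variables among the constraints, and we write an equation as two inequalities. A \emph{multiplier of level $k$} is a product
\[
z=\prod_{v\in V}v\prod_{v\in V'}(1-v),
\]
where $V,V'$ are disjoint sets of variables with $|V|+|V'|\le k$. To \emph{linearize} a polynomial, expand it, replace every $v^2$ by $v$, and treat each nonconstant monomial as a variable of its own. The \emph{lifted system} at level $k$ consists of the linearizations of $gz\ge0$, for all constraints $g\ge 0$ and all multipliers $z$ of level $k$. Its projection onto the original variables is $\SA^k(P)$ \cite{SA90}.

\section{A Sherali-Adams gap for \cfl}\label{sec:cfl}

We use the instance of \cite{KM13}, with $n\ge2$. It has a set $\Cheap$ of $n$ facilities of opening cost $0$ and a set $\Costly=\{1,\dots,n\}$ of $n$ facilities of opening cost $1$. The capacity is $U=n^3$, there are $nU+1$ clients, and all distances are $0$. The cheap facilities cannot serve all the clients, while any $n+1$ facilities can. Hence the integer optimum is $1$.

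The following lemma is all that we need about the hierarchy.

\begin{lemma}\label{lem:main}
Let $s_0\in\{0,1\}^d$ and $s_1,\dots,s_n\in P\cap\{0,1\}^d$ be such that, on each variable, at most one of $s_1,\dots,s_n$ differs from $s_0$. Let $0\le k<n$ and $w>0$. Suppose that
\begin{equation}\label{eq:pay}
w\,g(s_0)+\sum_{b\in T}g(s_b)\ \ge\ 0
\end{equation}
for every constraint $g\ge0$ of $P$ violated by $s_0$ and every set $T\subseteq\{1,\dots,n\}$ of size $n-k$. Then
\[
s=\frac{w\,s_0+s_1+\dots+s_n}{w+n}\ \in\ \SA^k(P).
\]
\end{lemma}

\begin{proof}
Draw $s_0$ with probability $w/(w+n)$ and each other $s_b$ with probability $1/(w+n)$. Give every monomial its expected value; the original variables then take the values $s$. Since $v^2=v$ at $0$-$1$ points, the linearization of any polynomial evaluates to the expectation of that polynomial. So for a constraint $g\ge0$ and a multiplier $z$ of level $k$ we must show that
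\[
w\,g(s_0)z(s_0)+\sum_{b=1}^n g(s_b)z(s_b)\ \ge\ 0 .
\]
The terms with $b\ge1$ are nonnegative, because $s_b\in P$ and $z(s_b)\in\{0,1\}$. We may therefore assume that $g(s_0)<0$ and $z(s_0)=1$. As $z$ has at most $k$ variables, at least $n-k$ of the points $s_1,\dots,s_n$ agree with $s_0$ on all of them. At these points $z(s_b)=1$, and \eqref{eq:pay} gives the inequality.
\end{proof}

\begin{theorem}\label{thm:cfl}
For every $n\ge2$, the above \cfl\ instance, with $2n$ facilities and $n^4+1$ clients, has the following property. For every $0\le k\le n-1$, the relaxation obtained from (LP-classic) at level $k$ of the Sherali-Adams hierarchy has integrality gap at least $n(n-k)$. In particular, the gap is at least $n$ after $n-1$ levels.
\end{theorem}

\begin{proof}
Fix a cheap facility $a$. The point $s_0$ opens exactly the cheap facilities, assigns $U+1$ clients to $a$, and assigns $U$ clients to every other cheap facility. The only constraint it violates is
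\[
g:=Uy_a-\sum_{j\in C}x_{aj}\ \ge\ 0,\qquad\text{with } g(s_0)=-1 .
\]

Among the $n^3+1$ clients of $a$, choose disjoint blocks $K_1,\dots,K_n$ of $n^2$ clients each. Obtain $s_b$ from $s_0$ by opening the costly facility $b$ and moving the block $K_b$ to it. Then $s_b$ is a feasible integer solution, and $g(s_b)=n^2-1$. It differs from $s_0$ only on $y_b$ and on the variables $x_{aj},x_{bj}$ with $j\in K_b$. These sets of variables are disjoint for distinct $b$.

Condition \eqref{eq:pay} holds with equality for $w=(n-k)(n^2-1)$, so the point $s$ of Lemma~\ref{lem:main} is feasible at level $k$. Since $s_0$ costs $0$ and each other $s_b$ costs $1$, the cost of $s$ is $n/(w+n)$. The gap is therefore at least $1+w/n=n(n-k)+k/n$.
\end{proof}

\section{Adding the effective capacity inequalities}\label{sec:ec}

We state these inequalities for uniform capacities and unit demands. Choose $I\subseteq F$, $J\subseteq C$, and a set $J_i\subseteq J$ for each $i\in I$. Put $\bar u_i=\min\{U,|J_i|\}$ and $\lambda=\sum_{i\in I}\bar u_i-|J|$, and write $t^+=\max\{t,0\}$. If $0<\lambda<\max_{i\in I}\bar u_i$, then every feasible integer solution satisfies the \emph{effective capacity inequality} \cite{APW95}
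\[
h:=|J|-\sum_{i\in I}\sum_{j\in J_i}x_{ij}-\sum_{i\in I}(\bar u_i-\lambda)^+(1-y_i)\ \ge\ 0 .
\]
Theorem~4.1 of \cite{KM13} states that the gap stays unbounded when all of these are added to (LP-classic). This is the case $k=0$ of the next theorem.

\begin{theorem}\label{thm:ec}
Let $P$ be given by (LP-classic) together with all the effective capacity inequalities, for the instance of Section~\ref{sec:cfl}. For every $0\le k\le n-2$, the integrality gap of $\SA^k(P)$ is at least $n(n-k-1)$.
\end{theorem}

\begin{proof}
Keep the points $s_0,\dots,s_n$ of Theorem~\ref{thm:cfl} and take $w=(n-k-1)(n^2-1)$. Condition \eqref{eq:pay} still holds for the capacity constraint of $a$. Let $h\ge0$ be an effective capacity inequality violated by $s_0$. Setting $J_i=\emptyset$ for $i\notin I$, we may assume that $I=F$.

Let $X$ be the value of the double sum at $s_0$, and let $D=\{b\in\Costly\mid \bar u_b>\lambda\}$. Then $h(s_0)=|J|-X-\sum_{b\in D}(\bar u_b-\lambda)$. Since $X\le|J|$ and $h(s_0)<0$, the set $D$ is nonempty. Substituting $|J|=\sum_i\bar u_i-\lambda$ gives
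\[
h(s_0)=\Big(\sum_{i\in\Cheap}\bar u_i-X\Big)+\sum_{b\in\Costly\setminus D}\bar u_b+(|D|-1)\lambda .
\]
Each cheap facility $i$ contributes at most $\bar u_i$ to $X$, except that $a$ contributes $\bar u_a+1$ when $J_a$ contains all its $U+1$ clients. So the first term is an integer that is at least $-1$, and the other two are nonnegative integers. It follows that $h(s_0)=-1$, that $J_a$ contains every block, that $|D|=1$, and that $J_b=\emptyset$ for every costly $b\notin D$.

For each of these $n-1$ facilities $b$, passing from $s_0$ to $s_b$ lowers the double sum by $n^2$ and changes nothing else in $h$. Thus $h(s_b)=n^2-1$. For the remaining $b$ we have $h(s_b)\ge0$ by validity. Hence \eqref{eq:pay} holds for $h$, and Lemma~\ref{lem:main} gives a gap of at least $1+w/n\ge n(n-k-1)$.
\end{proof}

\appendix

\section{Appendix to Section~\ref{sec:cfl}}

In the first two subsections, $P$ is the polytope of (LP-classic) for the instance of Section~\ref{sec:cfl}, and $Y=\sum_{b\in\Costly}y_b$ is the objective function.

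\subsection{Optimality of the number of levels}

\begin{proposition}
The integrality gap of $\SA^n(P)$ is $1$.
\end{proposition}

\begin{proof}
Fix a solution of the lifted system at level $n$, and let $L(p)$ be the value it gives to the linearization of a polynomial $p$. For $W\subseteq\Costly$ let $z_W=\prod_{b\in W}y_b\prod_{b\in\Costly\setminus W}(1-y_b)$. The lifted bound constraints give $L(z_W)\ge0$. The identity
\[
UY-1=\sum_{i\in F}\Big(Uy_i-\sum_j x_{ij}\Big)+\sum_{j\in C}\Big(\sum_i x_{ij}-1\Big)+U\sum_{i\in\Cheap}(1-y_i)
\]
writes $UY-1$ as a nonnegative combination of constraints. As $Yz_\emptyset$ linearizes to $0$, we get $0\le L((UY-1)z_\emptyset)=-L(z_\emptyset)$, so $L(z_\emptyset)=0$. Finally, $\sum_W z_W=1$ and $\sum_W|W|z_W=Y$, whence $L(Y)\ge\sum_{W\ne\emptyset}L(z_W)=1$.
\end{proof}

\subsection{The fractional solution of Kolliopoulos and Moysoglou}

The proof in \cite{KM13} concerns a specific point $s^*$. It has $y_i=1$ and $x_{ij}=(1-n^{-2})/n$ for cheap $i$, and $y_i=10/n^2$ and $x_{ij}=n^{-3}$ for costly $i$.

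\begin{proposition}
For $n\ge10$ we have $s^*\in\SA^{n-1}(P)$.
\end{proposition}

\begin{proof}
The set $\SA^{n-1}(P)$ is convex and contains all feasible integer solutions. It is invariant under permuting the clients, the cheap facilities and the costly facilities, so it is closed under averaging over these permutations. An invariant point of $P$ with all cheap facilities fully open is determined by the pair $(Y,M)$, where $M=\sum_{b\in\Costly}\sum_j x_{bj}$. For $s^*$ this pair is $(10/n,\ n^2+n^{-2})$.

The point of Theorem~\ref{thm:cfl} for $k=n-1$ has the pair $(\theta,\theta n^2)$, where $\theta=n/(n^2+n-1)\le1/n$. Mixtures of feasible integer solutions that open the cheap facilities and one costly facility give all pairs $(1,\ell)$ with $1\le\ell\le U$. Combine the two with weights $1-t$ and $t$, where $t=(10/n-\theta)/(1-\theta)\in[9/n,1]$. The result has $Y=10/n$ and $M=(1-t)\theta n^2+t\ell$. This is at most $n+1$ for $\ell=1$ and at least $9n^2$ for $\ell=U$, so it equals $n^2+n^{-2}$ for some $\ell$. Averaging then gives $s^*$.
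\end{proof}

\subsection{An SA gap for \lbfl}

The instance is again that of \cite{KM13}. There are $n\ge2$ facilities of opening cost $0$, at mutual distance $1$. The lower bound is $B=n^3$, and $B-1$ clients are located at each facility. There are too few clients to open all the facilities, so the integer optimum is at least $B-1$.

\begin{theorem}
For this \lbfl\ instance, with $n$ facilities and $n^4-n$ clients, and for every $0\le k\le n-2$, the relaxation obtained from (LP-classic) at level $k$ of the Sherali-Adams hierarchy has integrality gap at least $1+(n+1)(n-k-1)$.
\end{theorem}

\begin{proof}
Let $s_0$ open every facility and assign to it the clients located there. It violates only the constraints $g_i:=\sum_jx_{ij}-By_i\ge0$, with $g_i(s_0)=-1$.

Obtain $s_b$ from $s_0$ by closing facility $b$ and dividing its $B-1=(n-1)(n^2+n+1)$ clients equally among the other facilities. Then $s_b$ is feasible, $g_b(s_b)=0$, and $g_i(s_b)=n^2+n$ for $i\ne b$. It differs from $s_0$ only on $y_b$ and on assignment variables of the clients located at $b$. These sets of variables are disjoint for distinct $b$.

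Condition \eqref{eq:pay} holds for $w=(n-k-1)(n^2+n)$. Since $s_0$ costs $0$ and each other $s_b$ costs $B-1$, Lemma~\ref{lem:main} gives a point of cost $n(B-1)/(w+n)$ at level $k$. The gap is therefore at least $1+w/n$.
\end{proof}

\subsection{Robustness}

The inequality $\sum_iy_i\ge\lceil|C|/U\rceil$ closes the gap on the instance of Section~\ref{sec:cfl}. As in \cite{KM13}, a dummy facility defeats it. Add a facility of opening cost $0$ at distance $1$ from everything else, and keep it open and unused in $s_0,\dots,s_n$. The integer optimum is still $1$. The $y$-part of $s_0$ is now the $y$-part of a feasible integer solution, so $s_0$ satisfies every valid inequality in the $y$-variables alone. The proof of Theorem~\ref{thm:cfl} therefore applies unchanged when any such inequalities are added before lifting.

\end{document}
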